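\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\zh}{\widehat{\mathbb Z}}
\newcommand{\GT}{\widehat{\mathrm{GT}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\kG}{\check\Gamma}
\newcommand{\hC}{\widehat C}
\newcommand{\kC}{\check C}
\newcommand{\cl}[1]{\overline{\langle #1\rangle}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\begin{document}

\title{Superrigidity of the profinite curve complexes}
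\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every simplicial map from the curve complex of a surface to its
profinite completion extends to an automorphism, and that the automorphism
group is an extension of the Grothendieck--Teichm\"uller group by the profinite
mapping class group. Both results hold in all genera, without assuming the
congruence subgroup property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S=S_{g,n}$ be the oriented surface of genus $g$ with $n$ punctures, and let
$\Gamma(S)$ be its mapping class group, in which punctures may be permuted.
The simplices of the curve complex $C(S)$ are the multicurves on $S$. The
maximal ones consist of $d(S)=3g-3+n$ curves. The surfaces called $S$ or $S'$
below are always assumed to satisfy
\[
2g+n\ge 5 .
\]
Ivanov \cite{Iv}, Korkmaz \cite{Ko} and Luo \cite{Lu} showed that every
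isomorphism $C(S)\to C(S')$ is induced by a homeomorphism. In particular
$\Aut(C(S))/\Gamma(S)\cong\Z/2\Z$. Our subject is the profinite curve complex
$\hC(S)=\varprojlim_U C(S)/U$, where $U$ runs over all normal subgroups of
finite index in $\Gamma(S)$. The profinite completion $\hG(S)$ acts on it.
Its continuous automorphisms are described as follows.

\begin{mainthm}
There is an exact sequence
\[
1\longrightarrow \hG(S)\longrightarrow \Aut(\hC(S))\longrightarrow
\GT\longrightarrow 1,
\]
where $\GT$ is the profinite Grothendieck--Teichm\"uller group of
Drinfeld \cite{Dr}.
\end{mainthm}

The only surfaces with $d\ge2$ that we have left out are $S_{1,2}$ and
$S_{2,0}$. Their profinite curve complexes are those of $S_{0,5}$ and $S_{0,6}$.

Let $\kG(S)$ be the image of $\hG(S)$ in $\Out(\widehat\pi_1(S))$, and let
$\kC(S)$ be the corresponding completion of $C(S)$, the procongruence curve
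complex. The congruence kernel $K=\ker(\hG(S)\to\kG(S))$ is known to be trivial
for $g\le2$, and its triviality in higher genus is an open problem.
Theorem A also holds for $\kG(S)$ and $\kC(S)$. We obtain both versions from a
stronger statement. Throughout, a simplicial map is one that collapses no simplex.

\begin{mainthm}
Suppose $d(S)=d(S')$, and let $X$ be $\hC(S')$ or $\kC(S')$. Every simplicial
map $C(S)\to X$ has the form $\phi\circ u_*$, where $u:S\to S'$ is an
orientation preserving homeomorphism and $\phi\in\Aut(X)$.
\end{mainthm}

The map is not assumed to be injective, equivariant, or continuous for any
profinite topology. For maps into the discrete complex, results of this kind
are due to Shackleton \cite{Sh}, Hern\'andez Hern\'andez \cite{He} and
Irmak \cite{Ir}.

The problem of finding the automorphisms of completed curve complexes goes back
to Boggi and Lochak \cite{BL}. Write $\Aut^I(\kG(S))$ for the group of
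automorphisms that permute the procyclic subgroups generated by profinite Dehn
twists. Boggi and Funar \cite{BF} embedded this group in $\Aut(\kC(S))$ and left
the surjectivity open. The closest earlier work is that of Lochak
\cite{L1,L2}. It is devoted to the same problem, and it obtains in particular
Theorem A for punctured spheres. We claim no priority for Theorem A in the
procongruence setting, which includes the case $g\le 2$. To our knowledge,
Theorem A is new for the full profinite completion in genus $g\ge3$, where the
centralizers of Dehn twists are not known, and Theorem B is new for every surface.

Two theorems on automorphisms of groups enter the proofs. The first was derived
from the work of Hoshi, Minamide and Mochizuki \cite{HMM}.

\begin{thm}[Minamide--Nakamura {\cite[Theorem 4.3 (ii)]{MN}}]\label{MN}
For $n\ge5$, the standard action of $\GT$ gives an isomorphism
$\GT\cong\Out(\hG(S_{0,n}))$. \qed
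\end{thm}

The second is taken from a preprint. See \cite{LNS} for an explicit action of
$\GT$ when $n\le1$.

\begin{thm}[Boggi {\cite[Theorem A]{B2}}]\label{Boggi}
There is an isomorphism
\[
\Aut^I(\kG(S))/\kG(S)\cong\GT .
\]
It is given by restriction to a five-holed sphere. That is, for a suitable
multicurve $\rho_0$ whose complement consists of one such sphere and pairs of
pants, one restricts an automorphism to the stabilizer of $\rho_0$ and passes to
the pure mapping class group of the sphere. \qed
\end{thm}

Here, as in \cite{MN}, the half twists are adjoined to the pure
mapping class group in genus zero, so that the unknown automorphisms can be
translated into automorphisms of a group whose $\Out$ is exactly $\GT$. The
twice punctured torus is read in genus zero through its relation with the braid
group on four strings. In \S3 we attach to a simplicial map a system of unknown
exponents of half twists. As in \cite[Lemma 4.5]{MN}, the braid relations force
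these exponents to be equal, and the Hopf property turns the resulting
endomorphism into an automorphism. In \S4 we pass to a general surface using
only the links of simplices of codimension at most two, where $K$ plays no role.
This step is modelled on Tits' rigidity theorem for buildings
\cite[Theorem 4.1.1]{Ti} and on the use of the pants complex in \cite{HLS}.

Theorem B has a consequence for homomorphisms. Let $\Lambda\subset\Gamma(S)$ be
a subgroup of finite index, and write $T_a$ for the Dehn twist along $a$. Call a
homomorphism $\Phi$ from $\Lambda$ to $\hG(S)$ or $\kG(S)$ \emph{inertial} if,
for each multicurve $\{a_1,\dots,a_k\}$, the completed complex has a simplex with
$k$ vertices $b_1,\dots,b_k$ such that $\Phi(\Lambda\cap\langle T_{a_i}\rangle)$
is dense in an open subgroup of $\cl{T_{b_i}}$ for every $i$.

\begin{maincor}
{\rm(i)} Every inertial homomorphism $\Lambda\to\kG(S)$ is the restriction of an
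element of $\Aut^I(\kG(S))$. In particular, it is continuous for the congruence
topology.

{\rm(ii)} Let $\Phi:U\to V$ be an isomorphism between open subgroups of $\hG(S)$
which is inertial on $U\cap\Gamma(S)$. Then $\Phi(U\cap K)=V\cap K$, and $\Phi$
agrees modulo $K$ with conjugation by an element of $\Aut(\hC(S))$.
\end{maincor}

\section{Generalities on completed curve complexes}

Write $\Gamma=\Gamma(S)$, $C=C(S)$ and $d=d(S)$. We regard $C$ as the poset of
its simplices, including the empty one. Let $\cG$ be $\hG$ or $\kG$, and let $X$
be the corresponding completion of $C$. A bar denotes closure. We have
\[
X=\coprod_\sigma \cG/\overline{\Gamma_\sigma},
\]
where $\sigma$ runs over representatives of the finitely many $\Gamma$-orbits in
$C$, and $\Gamma_\sigma$ is the stabilizer. The order on $X$ consists of the
relations $g\rho\le g\sigma$ with $g\in\cG$ and $\rho\subset\sigma$ in $C$.
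We do not assume that a simplex of $\hC$ is determined by its vertices.
Accordingly, $\Aut(X)$ denotes the group of homeomorphisms of $X$ that are
automorphisms of the poset. A map is \emph{simplicial} if it sends the poset of
faces of each simplex isomorphically onto the poset of faces of its image.
For a vertex $ga$ with $a\in C$ we put $T_{ga}=gT_ag^{-1}$. Let $q$ denote both
projections $\hG\to\kG$ and $\hC\to\kC$.

We use the following known facts about the procongruence completion.

\begin{enumerate}
\item[(F1)] The poset $\kC$ is that of a simplicial complex, the map $C\to\kC$ is
injective, and $\kG$ acts faithfully on $\kC$
(\cite[\S\S3--4]{B1}, \cite[\S7]{BF}).
\item[(F2)] Let $\rho\in C$ have complementary components $S_i$. The action of
$\Gamma_\rho$ on the punctures and on the oriented curves of $\rho$ extends
continuously to $\overline{\Gamma_\rho}\subset\kG$. The kernel of the extended
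action is an extension of the product of the pure procongruence mapping class
groups of the $S_i$ by the group $\zh^{\,\rho}$ of multitwists
(\cite[Theorem 4.5]{B1}, \cite[Theorem 4.10]{BF}).
\item[(F3)] A vertex $a$ of $\kC$ is determined by any open subgroup of
$\cl{T_a}$ (\cite[\S5]{B1}, \cite[\S4]{BF}).
\item[(F4)] The group $\Aut^I(\kG)$ acts on $\kC$, compatibly with its action on
$\kG$, and it preserves every $\kG$-orbit (\cite[\S\S5, 7]{BF}).
\end{enumerate}

By (F1), $C$ is a dense subset of $X$. We call its elements \emph{discrete}.
The \emph{corank} of a simplex is $d$ minus the number of its vertices.
Simplices of corank $0$ and $1$ are \emph{chambers} and \emph{facets}.
The \emph{residue} of $x\in X$ is $R(x)=\{y\in X: y\ge x\}$. For $\rho\in C$ we
put $R^\circ(\rho)=R(\rho)\cap C$.

\begin{lem}\label{res}
Let $\rho\in C$.

{\rm(i)} The faces of $\rho$ in $X$ are its faces in $C$.

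{\rm(ii)} The residue $R(\rho)$ is the completion of $R^\circ(\rho)$ with respect
to the group $\overline{\Gamma_\rho}$.

{\rm(iii)} If $\rho$ has corank at most $2$, then $\overline{\Gamma_\rho}$ is the
profinite completion of $\Gamma_\rho$, for both choices of $\cG$.
\end{lem}

\begin{proof}
Suppose that $g\in\cG$ takes a discrete simplex $\sigma$ to a discrete simplex.
Then $g\in\Gamma\,\overline{\Gamma_\sigma}$. The pointwise stabilizer
$\Gamma_{(\sigma)}$ has finite index in $\Gamma_\sigma$, so
\begin{equation}\label{factor}
g=\gamma g_0\qquad\text{with }\gamma\in\Gamma,\quad
g_0\in\overline{\Gamma_{(\sigma)}}.
\end{equation}
This gives (i). If $\rho=g\rho_1$ and $\rho_1\subset\sigma_1$ in $C$, then
\eqref{factor} for $\rho_1$ shows that
$g\sigma_1\in\overline{\Gamma_\rho}\,\gamma\sigma_1$, with
$\gamma\sigma_1\supset\rho$. Hence
$R(\rho)=\overline{\Gamma_\rho}\,R^\circ(\rho)$. If moreover
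$g\in\overline{\Gamma_\rho}$ and $\sigma\supset\rho$ in \eqref{factor}, then
$\gamma\in\Gamma_\rho$ and $g_0\in\overline{\Gamma_\rho\cap\Gamma_\sigma}$.
So $R(\rho)$ is the disjoint union of the spaces
$\overline{\Gamma_\rho}/\overline{\Gamma_\rho\cap\Gamma_\sigma}$, indexed by the
$\Gamma_\rho$-orbits in $R^\circ(\rho)$. Together with (i), this proves (ii).

In (iii), the components of $S\setminus\rho$ have genus at most one, so they have
the congruence subgroup property \cite{As}. By (F2), the profinite completion of
$\Gamma_\rho$ injects into $\kG$, and hence also into $\hG$.
\end{proof}

By (ii), the twist $T_a$ fixes $R(a)$ pointwise. By (iii), $K$ acts simply
transitively on the chambers of $\hC$ above a given chamber of $\kC$. With (F1)
this shows that $\hG$ acts faithfully on $\hC$.

Call a simplicial map $p$ a \emph{$2$-covering} if it sends the residue of every
simplex $x$ of corank at most $2$ isomorphically onto the residue of $p(x)$.
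Lemma \ref{res} shows that $q:\hC\to\kC$ is a $2$-covering.

\begin{lem}\label{lift}
Let $p:P\to Q$ be a $2$-covering between discrete or completed curve complexes
whose chambers have $d$ vertices. Let $f:C\to Q$ be simplicial, let $\sigma_0$ be
a chamber of $C$, and let $x_0\in p^{-1}(f\sigma_0)$. There is a unique simplicial
map $\tilde f:C\to P$ with $p\tilde f=f$ and $\tilde f\sigma_0=x_0$.
\end{lem}

\begin{proof}
We use Hatcher's theorem \cite{HLS} that the pants complex of a surface is
connected and simply connected. Its vertices are the chambers, its edges join
certain chambers with a common facet, and each of its $2$-cells lies in the
residue of a simplex of corank two.

Let $\sigma,\sigma_1$ be joined by an edge with common facet $\mu$, and let $x$
be a lift of $f\sigma$. The residue of the facet of $x$ above $f\mu$ contains a
unique lift of $f\sigma_1$. This defines the lifting of edge paths, and shows that
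$\tilde f$ is unique. The lift of the boundary of a $2$-cell stays in one residue
of corank two, on which $p$ is injective, so it is closed. Hence $\tilde f$ is
well defined on chambers.

For $\tau\in C$, choose a chamber $\sigma\supset\tau$ and let $\tilde f\tau$ be
the face of $\tilde f\sigma$ above $f\tau$. This does not depend on $\sigma$,
because the pants complexes of the components of $S\setminus\tau$ are connected.
\end{proof}

Let $x\in X$ have corank two. We view $R(x)$ as a graph, with the facets as
vertices and the chambers as edges. It has no multiple edges, by (F1) and the
$2$-covering property of $q$. For a discrete $\rho$ of corank two there are two
possibilities, apart from pairs of pants in $S\setminus\rho$.

\begin{itemize}
\item $S\setminus\rho$ has two components with $d=1$. Then $R^\circ(\rho)$ is a
complete bipartite graph and $R(\rho)$ is bipartite. We call $\rho$ and its
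$\cG$-translates \emph{reducible}.
\item $S\setminus\rho$ has one component of type $S_{0,5}$ or $S_{1,2}$. We call
$\rho$ and its $\cG$-translates \emph{irreducible}.
\end{itemize}

From now on put
\[
\Gamma_5=\Gamma(S_{0,5}),\qquad G=\hG(S_{0,5}),\qquad
Y^\circ=C(S_{0,5}),\qquad Y=\hC(S_{0,5}).
\]
Each vertex $a$ of $Y^\circ$ bounds a twice punctured disc and so defines a half
twist $h_a$, with $h_a^2=T_a$. For $g\in G$ we put $h_{ga}=gh_ag^{-1}$.

The quotient of $S_{1,2}$ by the hyperelliptic involution gives an isomorphism
$C(S_{1,2})\cong Y^\circ$ \cite[Lemma 2.1]{Lu}. It is equivariant for a
homomorphism $\Gamma(S_{1,2})\to\Gamma_5$, whose image is the braid group on four
strings modulo its centre, a subgroup of index five. This homomorphism sends $T_a$
to $h_a$ if $a$ is nonseparating, and to $h_a^4$ if $a$ is separating.

Thus, for every irreducible $\rho\in C$, an orientation preserving identification
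of the component with $S_{0,5}$ or $S_{1,2}$ gives an isomorphism
$R^\circ(\rho)\cong Y^\circ$. It is unique up to $\Gamma_5$, and by Lemma
\ref{res} it extends to an isomorphism $R(\rho)\cong Y$. We call it a
\emph{geometric chart}. In such a chart,
\begin{equation}\label{exponent}
T_a\ \text{ acts as }\ h_{\rho\cup\{a\}}^{\,e}\quad\text{with } e\in\{1,2,4\},
\end{equation}
for every curve $a$ in the component. A \emph{chart} at an irreducible $x\in X$
is the composite of an element of $\cG$ which makes $x$ discrete with a geometric
chart. By \eqref{factor}, two charts at $x$ differ by an element of $G$.

\section{Special case $\hC(S_{0,5})$}

This section is devoted to the following result.

\begin{prop}\label{five}
{\rm(i)} Every graph homomorphism $f:Y^\circ\to Y$ extends uniquely to an
automorphism of $Y$. There is $\lambda\in\zh^\times$ such that
$fh_af^{-1}=h_{f(a)}^\lambda$ for all vertices $a$.

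{\rm(ii)} Conjugation gives an isomorphism $\Aut(Y)\cong\Aut(G)$. Hence
$\Aut(Y)/G\cong\GT$.
\end{prop}

We first fix notation. The group $G$ is transitive on the vertices and on the
oriented edges of $Y$. The stabilizer of the oriented edge $(a,b)$ is the abelian
group $\cl{h_a,h_b}$. Let $P\subset G$ be the closure of the pure mapping class
group. The pair of punctures enclosed by a curve extends continuously to a
\emph{label} $t(a)$ on the vertices of $Y$, and the fibres of $t$ are the
$P$-orbits. Adjacent vertices have disjoint labels. So $t$ is a homomorphism to
the Petersen graph, which has no cycle of length $3$ or $4$.

Let $L(b)$ be the set of neighbours of a vertex $b$. If $b$ is discrete, its
discrete neighbours are the vertices of the Farey graph, on which its stabilizer
in $\Gamma_5$ acts through $\PSL_2(\Z)$ with kernel $\langle h_b\rangle$. The
stabilizer of a neighbour $u$ in $\PSL_2(\Z)$ is generated by $h_u$. For Farey
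neighbours $u,v$, the braid relation between $h_u$ and $h_v$ gives
\begin{equation}\label{farey}
h_uv=h_v^{-1}u .
\end{equation}
By Lemma \ref{res}, $G_b/\cl{h_b}$ is the profinite completion of $\PSL_2(\Z)$.
Let $F_b$ be the closure in it of the subgroup of level two. This is the profinite
fundamental group of a sphere with three punctures. The punctures correspond to
the three labels in $L(b)$, and the elements $h_u^2$, $u\in L(b)$, generate the
inertia subgroups.

\begin{lem}\label{exchange}
Let $u,v\in L(b)$ have different labels.

{\rm(i)} The map $k\mapsto h_u^kv$ is injective on $\zh$.

{\rm(ii)} If $h_u^kv=h_v^{-l}u$, then $k=l$, and $k$ is odd.
\end{lem}

\begin{proof}
We may suppose $b$ discrete. The label of $h_u^kv$ is $t(v)$ for even $k$, and is
the third label for odd $k$. So $k$ and $l$ are odd in (ii).

Let $\bar L$ be the quotient of $L(b)$ by the closed commutator subgroup of $F_b$.
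The abelianization $A$ of $F_b$ acts on $\bar L$. The class of $h_w^2$ in $A$
depends only on the label of $w$. Let $x,y,z$ be the classes for $t(u)$, $t(v)$
and the third label. Then $x+y+z=0$, and any two of them form a $\zh$-basis of
$A$. The points of $\bar L$ with the three labels form torsors under $A/\zh x$,
$A/\zh y$ and $A/\zh z$. In particular, $A$ is transitive on the pairs of points
with labels $(t(u),t(v))$.

The permutation of $\bar L$ induced by $h_u$ depends only on the image $\bar u$ of
$u$. So, when computing in $\bar L$, we may assume that $u,v$ are Farey
neighbours. Let $w$ be the vertex \eqref{farey}. For $m\in\zh$ we find
\begin{gather*}
h_u^{2m}\bar v=mx+\bar v,\qquad h_u^{1+2m}\bar v=mx+\bar w,\\
h_v^{-1-2m}\bar u=-my+\bar w=mx+\bar w .
\end{gather*}
Both assertions follow.
\end{proof}

A \emph{pentagon} is a family $\bb=(b_j)_{j\in\Z/5\Z}$ of vertices of $Y$ such
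that $b_j$ is adjacent to $b_{j+1}$ for all $j$. Its labels form a $5$-cycle in
the Petersen graph. Hence $t(b_j)$ and $t(b_{j+2})$ have exactly one puncture in
common, and this puncture belongs to none of the other three labels.

\begin{lem}\label{pentagon}
The group $G$ acts freely on pentagons. If two pentagons $\bb,\bb'$ satisfy
$b_j=b'_j$ for $j=-1,0,1$, then $\bb'=h_{b_0}^k\bb$ for a unique $k\in\zh$.
\end{lem}

\begin{proof}
An element fixing $b_0$ and $b_1$ has the form $h_{b_0}^kh_{b_1}^l$. By Lemma
\ref{exchange} (i), it fixes $b_2$ only if $k=0$, and $b_{-1}$ only if $l=0$.
This proves freeness, and the uniqueness of $k$.

For existence we forget punctures. Let $P_i$ and $Y_i$ be the profinite pure
mapping class group and the profinite curve complex of the sphere obtained by
filling in the puncture $i$. We have a homomorphism $p_i:P\to P_i$, and an
equivariant map $p_i$ from the vertices $a$ with $i\notin t(a)$ to $Y_i$. They
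have two properties.
\begin{enumerate}
\item[(a)] If $a,b$ are adjacent and $i\notin t(a)\cup t(b)$, then $p_ia=p_ib$.
\item[(b)] If $i\in t(a)$, then $p_i$ maps the stabilizer of $a$ in $P$ onto
$P_i$, and maps $L(a)$ bijectively onto $Y_i$.
\end{enumerate}
Indeed, both are clear for the discrete groups and complexes. They pass to the
completions by equivariance and Lemma \ref{res}.

Given the labels of $b_{-1},b_0,b_1$, there are two ways to complete them to a
$5$-cycle, and $h_{b_0}$ exchanges the two. So we may assume $t(b_j)=t(b'_j)$ for
all $j$. Say that the pentagons \emph{agree at $j$} if the triples
$(b_{j-1},b_j,b_{j+1})$ and $(b'_{j-1},b'_j,b'_{j+1})$ lie in one $P$-orbit.

Let $i$ be the puncture common to $t(b_j)$ and $t(b_{j+2})$. By (b), the pentagons
agree at $j$ if and only if the pairs
\[
(p_ib_{j-1},\,p_ib_{j+1})\quad\text{and}\quad(p_ib'_{j-1},\,p_ib'_{j+1})
\]
lie in one $P_i$-orbit. The vertices $b_{j-1}$ and $b_{j+3}$ are adjacent, so (a)
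gives $p_ib_{j-1}=p_ib_{j+3}$, and likewise for $\bb'$. Therefore the same
condition expresses agreement at $j+2$. The pentagons agree at $0$, hence at
every $j$.

Agreement at $1$ gives an element which fixes $b_0,b_1$ and sends $b_2$ to $b'_2$.
Thus $b'_2=h_{b_0}^kb_2$ for some $k$. Replacing $\bb$ by $h_{b_0}^k\bb$, we may
assume $b_2=b'_2$. For the puncture $i$ common to $t(b_0)$ and $t(b_2)$, property
(a) gives $p_ib_3=p_ib_4=p_ib'_3$. Then (b), applied to $b_2$, gives $b_3=b'_3$.
\end{proof}

Place the punctures, numbered by $\Z/5\Z$, in cyclic order on the equator. Let
$a_j$ surround the equatorial arc from $2j$ to $2j+1$. Then $\ba_0=(a_j)$ is a
pentagon, in which $a_{j-1}$ and $a_{j+1}$ are Farey neighbours in $L(a_j)$. Any
four of the five half twists $h_{a_j}$ generate $\Gamma_5$. We call the pentagons
in $\Gamma_5\ba_0$ \emph{standard}. Let $r$ be the reflection in the equator, and
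let $\Gamma_5^\pm=\Gamma_5\cup r\Gamma_5$. The reflection acts on $Y$. It fixes
$\ba_0$ and conjugates each $h_{a_j}$ to its inverse.

\medskip\noindent
\emph{Proof of Proposition} \ref{five} (i).
We begin by constructing an endomorphism of $G$. Let $\ba=(c_j)$ be a standard
pentagon. The pentagons $\ba$ and $h_{c_j}^{\pm1}\ba$ share the vertices with
indices $j-1,j,j+1$, and so do their images under $f$. By Lemma \ref{pentagon}
there are unique $\lambda_j^\pm(\ba)\in\zh$ such that
\[
f(h_{c_j}^{\pm1}\ba)=h_{fc_j}^{\pm\lambda_j^\pm(\ba)}f(\ba).
\]
For $k=j\pm2$, apply $f$ to the identity $h_{c_j}c_k=h_{c_k}^{-1}c_j$ of
\eqref{farey}. This gives
\[
h_{fc_j}^{\lambda_j^+(\ba)}(fc_k)=h_{fc_k}^{-\lambda_k^-(\ba)}(fc_j).
\]
By Lemma \ref{exchange} (ii), $\lambda_j^+(\ba)=\lambda_{j\pm2}^-(\ba)$, and this
number is odd. As $5$ is odd, these equalities force all ten exponents to have a
common value $\lambda(\ba)$. By definition
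$\lambda_j^-(h_{c_j}\ba)=\lambda_j^+(\ba)$. Since the half twists of $\ba_0$
generate $\Gamma_5$, the value $\lambda=\lambda(\ba)$ does not depend on $\ba$.

It follows that for each $\gamma\in\Gamma_5$ there is a unique $\Phi(\gamma)\in G$
with $f(\gamma\ba_0)=\Phi(\gamma)f(\ba_0)$, and that
$\Phi(\gamma h_{a_j}^{\pm1})=\Phi(\gamma)h_{fa_j}^{\pm\lambda}$. So $\Phi$ is a
homomorphism, $f$ is $\Phi$-equivariant, and $\Phi(h_a)=h_{fa}^\lambda$. By
continuity, $\Phi$ and $f$ extend to $G\to G$ and $Y\to Y$.

Next we prove that $\lambda$ is a unit, and that $\Phi(G_a)=G_{fa}$ for each
discrete vertex $a$. Choose a Farey triangle $u_1,u_2,u_3$ in $L(a)$ with
$h_{u_1}^2h_{u_2}^2h_{u_3}^2=1$ in $F_a$. Any two of its vertices lie with $a$ in
a standard pentagon, so the three vertices $fu_i$ have different labels. Put
$x_i=h_{fu_i}^2\in F_{fa}$. Then
\begin{equation}\label{three}
x_1^\lambda x_2^\lambda x_3^\lambda=1 .
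\end{equation}
Let $V\subset F_{fa}$ be an open subgroup containing the $x_i^\lambda$, and let
$Z$ be the corresponding cover of the sphere with three punctures. Each $x_i$
determines a puncture of $Z$. Its ramification index $e_i$ divides $\lambda$, and
$\lambda/e_i$ is odd. By \eqref{three}, the loops around these three distinct
punctures have sum zero in $H_1(Z,\Z/2\Z)$. The only nontrivial relation among the
loops around the punctures of $Z$ is the vanishing of their total sum. Hence $Z$
has exactly three punctures, and $e_i=[F_{fa}:V]$.

If a prime $p$ divided $\lambda$, we could take for $V$ the kernel of
$F_{fa}\to F_{fa}^{\mathrm{ab}}/p$. This cover has $3p$ punctures, a
contradiction. So $\lambda\in\zh^\times$. Then $e_i=1$ for every $V$ as above, and
the $x_i^\lambda$ generate $F_{fa}$ topologically. The group $\Phi(G_a)$ also
contains $h_{fa}$, and it contains the $h_{fu_i}$, which generate the quotient
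$\PSL_2(\Z/2\Z)$. Thus $\Phi(G_a)=G_{fa}$.

The stabilizers of two adjacent vertices generate $G$, so $\Phi$ is surjective.
A finitely generated profinite group is Hopfian, so $\Phi\in\Aut(G)$. It maps the
stabilizer of a vertex, and that of an oriented edge, onto the stabilizer of the
image under $f$. Therefore $f$ is bijective on vertices and on edges. Uniqueness
of the extension follows from the density of $Y^\circ$. \qed

\medskip\noindent
\emph{Proof of Proposition} \ref{five} (ii).
By (i), $\Aut(Y)$ normalizes $G$. If $\psi\in\Aut(Y)$ centralizes $G$, then
$h_{\psi a}^\lambda=h_a$ for all $a$, and (F3) gives $\psi=1$.

By Theorem \ref{MN}, it remains to realize the standard automorphism $\Phi$
attached to an element of $\GT$. Take Artin generators $s_1,\dots,s_4$ with
$s_1=h_{a_0}$ and $s_3=h_{a_1}$. Drinfeld's formulas \cite{Dr} read
$\Phi(s_1)=s_1^\lambda$ and $\Phi(s_3)=ws_3^\lambda w^{-1}$, where $\lambda$ is a
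unit and $w\in\cl{s_3^2,\,s_2s_1^2s_2}$. In particular $w$ fixes $a_0$. By (F3),
the condition $\Phi(h_a)=h_{fa}^\lambda$ defines a $\Phi$-equivariant map $f$ on
discrete vertices. It sends $(a_0,a_1)$ to the edge $w(a_0,a_1)$, so it is a graph
homomorphism. Its extension to $Y$ induces $\Phi$. \qed

\medskip
Note that $r\notin G$, since $r$ has $\lambda=-1$. We shall also need to recognize
the elements of $\Gamma_5^\pm$ from local data. The \emph{discrete star} of a
discrete vertex consists of that vertex and its discrete neighbours.

\begin{lem}\label{star}
Let $\psi\in\Aut(Y)$ map the discrete star of a vertex $a$ into $Y^\circ$.

{\rm(i)} We have $\psi=h_{\psi a}^k\gamma$ with $k\in\zh$ and
$\gamma\in\Gamma_5^\pm$.

{\rm(ii)} If $\psi$ also maps the discrete star of a discrete neighbour $b$ of $a$
into $Y^\circ$, then $\psi\in\Gamma_5^\pm$.
\end{lem}

\begin{proof}
Composing on both sides with elements of $\Gamma_5$, we may assume
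$a=\psi a=a_0$, and $b=a_1$ in (ii). A discrete neighbour of $a_0$ has a slope,
which is a primitive vector of $\Z^2$ up to sign. The slope extends to a
continuous equivariant map $L(a_0)\to\zh^2/\{\pm1\}$. We normalize it so that
\begin{equation}\label{slope}
h_{a_1}^ka_4\mapsto\pm(k,1),\qquad h_{a_4}^{-k}a_1\mapsto\pm(1,k)
\qquad(k\in\zh).
\end{equation}

(i) The group $\cl{h_{a_1},h_{a_4}}$ is transitive on $L(a_0)$. By Proposition
\ref{five}, so is $\cl{h_{\psi a_1},h_{\psi a_4}}$. If a prime $p$ divided the
determinant of the integral slopes of $\psi a_1$ and $\psi a_4$, this group would
fix a point of $\mathbb P^1(\Z/p\Z)$, which is impossible. So $\psi a_1$ and
$\psi a_4$ are Farey neighbours. After composing with an element of $\Gamma_5$
fixing $a_0$, we may assume that $\psi$ fixes $a_4,a_0,a_1$. By Lemma
\ref{pentagon}, after composing with a power of $h_{a_0}$ it fixes $\ba_0$.

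Now $\psi h_{a_j}\psi^{-1}=h_{a_j}^\lambda$ for all $j$, and \eqref{farey} gives
$h_{a_1}^\lambda a_4=h_{a_4}^{-\lambda}a_1$. By \eqref{slope},
$(\lambda,1)=\pm(1,\lambda)$, so $\lambda=\pm1$. Hence $\psi$ is $1$ or $r$.

(ii) By (i) we may assume $\psi=h_{a_0}^k$. The vertex $h_{a_0}^ka_2$ of $L(a_1)$
is discrete. By the analogue of \eqref{slope} for $L(a_1)$, its slope is
$\pm(k,1)$. Hence $k\in\Z$.
\end{proof}

\section{Proofs of Theorems A and B}

In this section $d(S)=d(S')=d$. We write $C=C(S)$ and $C'=C(S')$. The letter
$\cG$ denotes $\hG(S')$ or $\kG(S')$, and $X$ is the corresponding completion of
$C'$. Let $f:C\to X$ be a simplicial map. For each $\rho\in C$ of corank two it
induces a graph homomorphism $R^\circ(\rho)\to R(f\rho)$.

\begin{lem}\label{local}
{\rm(i)} If $\rho$ is irreducible, then so is $f\rho$, and $f$ extends to an
isomorphism from the profinite completion of $R^\circ(\rho)$ onto $R(f\rho)$.

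{\rm(ii)} For every facet $\mu$, the map $R^\circ(\mu)\to R(f\mu)$ is injective
with dense image.

{\rm(iii)} If $\rho$ is reducible, then so is $f\rho$.

{\rm(iv)} The image of $f$ meets every $\cG$-orbit in $X$.
\end{lem}

\begin{proof}
(i) The graph $R^\circ(\rho)$ contains a pentagon, so $R(f\rho)$ is not bipartite.
Now apply Proposition \ref{five} in charts.

(ii) Remove from $\mu$ a curve on the boundary of the component of
$S\setminus\mu$ that is not a pair of pants. The result is irreducible, and (i)
applies to it.

(iii) Suppose that $f\rho$ is irreducible, and label the vertices of $R(f\rho)$ by
means of a chart. Let $\{v,w\}$ be an edge of $R^\circ(\rho)$. By (ii), $v$ has a
neighbour $w'$ with $t(fw')\ne t(fw)$, and $w$ has a neighbour $v'$ with
$t(fv')\ne t(fv)$. As $R^\circ(\rho)$ is complete bipartite, the labels of
$fv,fw,fv',fw'$ form a $4$-cycle in the Petersen graph. This is impossible.

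(iv) Orbits are open. So (ii) shows that if $f$ meets the orbit of a chamber, it
meets the orbit of every chamber sharing a facet with it. Since the pants complex
of $S'$ is connected, $f$ meets all orbits of chambers, and hence all orbits.
\end{proof}

\begin{dfn}
Let $\rho\in C$ be irreducible. Read in charts, the isomorphism of Lemma
\ref{local} (i) is an automorphism of $Y$. Its class
\[
\chi_\rho(f)\in\Aut(Y)/G=\GT
\]
does not depend on the charts. We define $\chi_x(\phi)$ in the same way for
$\phi\in\Aut(X)$ and irreducible $x\in X$.
\end{dfn}

Clearly
\begin{equation}\label{chain}
\chi_\rho(\phi f)=\chi_{f\rho}(\phi)\,\chi_\rho(f),\qquad
\chi_x(g)=1\quad(g\in\cG),
\end{equation}
and the first formula also holds for a product of two automorphisms. The next
proposition says that this invariant, measured in a single residue, controls the
whole map.

\begin{prop}\label{unique}
Suppose that $\chi_\rho(f)=1$ for one irreducible $\rho\in C$. Then
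$f=g\circ u_*$ for some $g\in\cG$ and some orientation preserving homeomorphism
$u:S\to S'$.
\end{prop}

\begin{proof}
We are free to compose $f$ with elements of $\cG$. Call a facet $\mu\in C$
\emph{rational} if $f\mu$ is discrete and $f(R^\circ(\mu))=R^\circ(f\mu)$. Call a
chamber rational if all its facets are.

\smallskip
\emph{Step 1. We can make one chamber rational.}
Choose a chamber $\sigma\supset\rho$, and arrange that $f\sigma$ is discrete. For
$a\in\sigma$ put $\mu_a=\sigma\setminus\{a\}$. The twist $T_{fa}$ fixes $R(fa)$
pointwise. So composing $f$ with a $\zh$-power of $T_{fa}$ changes neither
$f\sigma$ nor the restriction of $f$ to $R^\circ(\mu_b)$ for $b\ne a$.

Call two curves $a,b\in\sigma$ \emph{contiguous} if they lie on the boundary of a
common pair of pants. Then $\sigma\setminus\{a,b\}$ is irreducible. Let
$\psi_{ab}\in\Aut(Y)$ be the map induced by $f$ on its residue, read in geometric
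charts. The chamber $\sigma$ is an edge of this residue, with end points $\mu_a$
and $\mu_b$. By \eqref{exponent}, the twists $T_{fb}$ and $T_{fa}$ act on the
target as $h_{f\mu_a}^e$ and $h_{f\mu_b}^{e'}$, where $e$ and $e'$ divide $4$.
If $\psi_{ab}\in\Gamma_5^\pm$, then $\mu_a$ and $\mu_b$ are rational.

First let $\rho=\sigma\setminus\{a,b\}$. Then $\psi_{ab}$ lies in $G$ and maps a
discrete edge to a discrete edge. Hence
\[
\psi_{ab}\in h_{f\mu_a}^k\,h_{f\mu_b}^l\,\Gamma_5\qquad\text{for some }k,l\in\zh .
\]
Since $\zh=\Z+4\zh$, composing $f$ with powers of $T_{fb}$ and $T_{fa}$ makes $k$
and $l$ integers. Now $\mu_a$ and $\mu_b$ are rational.

Next let $a,b$ be any contiguous curves such that $\mu_a$ is rational and $\mu_b$
is not. Lemma \ref{star} (i) gives $\psi_{ab}\in h_{f\mu_a}^k\Gamma_5^\pm$.
Composing $f$ with a power of $T_{fb}$ makes $k$ an integer. This makes $\mu_b$
rational, and does not affect the other facets of $\sigma$. As $S$ is connected,
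any two curves of $\sigma$ are joined by a chain of contiguous curves. After
finitely many steps $\sigma$ is rational.

\smallskip
\emph{Step 2. All chambers are then rational.}
Let $\sigma$ be a rational chamber, and let $\tau$ be a face of $\sigma$ of corank
two. We claim that $f$ maps $R^\circ(\tau)$ isomorphically onto $R^\circ(f\tau)$.
If $\tau$ is irreducible, this is Lemma \ref{star} (ii). If $\tau$ is reducible,
both graphs are complete bipartite, by Lemma \ref{local} (iii). The two parts of
such a graph are the sets of neighbours of the two ends of any edge. By
rationality and Lemma \ref{local} (ii), $f$ is bijective on each part. Since
$R(f\tau)$ has no multiple edges, the claim follows.

Let $\sigma_1$ be a chamber sharing a facet with $\sigma$. Every facet of
$\sigma_1$ contains a face of $\sigma$ of corank two. By the claim, $\sigma_1$ is
rational. The pants complex is connected, so all chambers are rational.

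\smallskip
\emph{Step 3. Conclusion.}
By Step 2, $f$ is a $2$-covering $C\to C'$. Lemma \ref{lift} lifts the identity
of $C'$ to a section $s:C'\to C$ with $sf\sigma=\sigma$. Then $sf$ and the
identity of $C$ are lifts of $f$ which agree at $\sigma$, so they are equal. Thus
$f$ is an isomorphism. By the theorem of Ivanov, Korkmaz and Luo, it is induced by
a homeomorphism $u$. If $u$ reversed orientation, $\chi_\rho(f)$ would be the
class of $r$, which is not trivial.
\end{proof}

We now produce enough automorphisms of $X$. For the full profinite completion
this rests on the following lifting property.

\begin{prop}\label{autlift}
Let $\Phi\in\Aut^I(\kG(S'))$, and let $\phi$ be the automorphism of $\kC(S')$ that
it induces. There is $\tilde\phi\in\Aut(\hC(S'))$ with $q\tilde\phi=\phi q$.
\end{prop}

\begin{proof}
Let $K$ be the congruence kernel of $S'$. It acts simply transitively on the
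chambers above a given chamber. So by Lemma \ref{lift}, the simplicial lifts to
$\hC(S')$ of a simplicial map $C'\to\kC(S')$ form a torsor under $K$.

Let $j:C'\to\hC(S')$ be a lift of $\phi|_{C'}$. For $\gamma\in\Gamma(S')$, the map
$j\circ\gamma$ is a lift of $\Phi(\gamma)\circ\phi|_{C'}$. Hence there is a unique
$\tilde\Phi(\gamma)\in\hG(S')$ above $\Phi(\gamma)$ such that
$j\circ\gamma=\tilde\Phi(\gamma)\circ j$. By uniqueness $\tilde\Phi$ is a
homomorphism, so it extends to a continuous endomorphism of $\hG(S')$. The formula
\[
\tilde\phi(g\sigma)=\tilde\Phi(g)\,j(\sigma)\qquad(g\in\hG(S'),\ \sigma\in C')
\]
defines a continuous simplicial map above $\phi$.

Construct $\tilde\psi$ above $\phi^{-1}$ in the same way. The restrictions of
$\tilde\psi\tilde\phi$ and $\tilde\phi\tilde\psi$ to $C'$ are lifts of the
inclusion $C'\subset\kC(S')$. By density, each of the two composites is therefore
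an element of $K$. So $\tilde\phi$ is an automorphism.
\end{proof}

If $X=\kC(S')$, let $\cA\subset\Aut(X)$ be the group $\Aut^I(\kG(S'))$, acting as
in (F4). If $X=\hC(S')$, let $\cA$ be the group of all automorphisms of $X$ that
lie above an element of $\Aut^I(\kG(S'))$. In both cases $\cA$ contains $\cG$ and
preserves every $\cG$-orbit. Let $\rho_0\in C'$ be the multicurve of Theorem
\ref{Boggi}.

\begin{lem}\label{onto}
For $\phi\in\cA$, the class $\chi(\phi)=\chi_x(\phi)$ does not depend on
$x\in\cG\rho_0$. The map $\chi:\cA\to\GT$ is a surjective homomorphism.
\end{lem}

\begin{proof}
Suppose first that $X=\kC(S')$. Then $\cA$ normalizes $\cG$. For $g\in\cG$ write
$\phi g=g'\phi$ with $g'\in\cG$. By \eqref{chain},
\[
\chi_{gx}(\phi)=\chi_x(\phi g)=\chi_x(g'\phi)=\chi_x(\phi).
\]
So $\chi$ is well defined, and \eqref{chain} shows that it is a homomorphism.

Suppose that $\phi$ fixes $\rho_0$. The automorphism of $Y=R(\rho_0)$ induced by
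$\phi$ acts by conjugation on the pure subgroup $P\subset G$. This action is the
restriction to the five-holed sphere that appears in Theorem \ref{Boggi}. The
class in $\Out(G)=\GT$ is its first component in
$\Out(P)=\GT\times\mathfrak S_5$ (see \cite{HMM,MN}). So Theorem \ref{Boggi} says
that $\chi$ is surjective.

The projection $q$ respects charts. Thus $\chi_x(\tilde\phi)=\chi_{qx}(\phi)$
whenever $\tilde\phi$ lies above $\phi$. The case $X=\hC(S')$ now follows from
Proposition \ref{autlift}.
\end{proof}

The following statement contains Theorem B, and Theorem A for both completions.

\begin{thm}\label{main}
{\rm(i)} Every simplicial map $f:C\to X$ has the form $\phi\circ u_*$, with
$\phi\in\cA$ and $u:S\to S'$ an orientation preserving homeomorphism.

{\rm(ii)} We have $\Aut(X)=\cA$, and the sequence
\[
1\longrightarrow\cG\longrightarrow\Aut(X)\overset{\chi}{\longrightarrow}
\GT\longrightarrow1
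\]
is exact. In particular, $\Aut(\kC(S'))=\Aut^I(\kG(S'))$.
\end{thm}

\begin{proof}
(i) By Lemma \ref{local} (iv), there is $\rho\in C$ with $f\rho\in\cG\rho_0$.
By Lemma \ref{local} (iii), $\rho$ is irreducible. Lemma \ref{onto} provides
$\psi\in\cA$ with $\chi(\psi)=\chi_\rho(f)^{-1}$. Then $\chi_\rho(\psi f)=1$, and
Proposition \ref{unique} gives $\psi f=g\circ u_*$. Take $\phi=\psi^{-1}g$.

(ii) Take $S=S'$, so that $u_*\in\Gamma(S')\subset\cG$. Applying (i) to the
restriction to $C'$ of an automorphism of $X$, and using density, we get
$\Aut(X)=\cA$. By Proposition \ref{unique}, the kernel of $\chi$ is the image of
$\cG$. We saw in \S2 that $\cG$ acts faithfully.
\end{proof}

\noindent
\emph{Proof of Corollary} C.
(i) Let $\Phi:\Lambda\to\kG(S)$ be inertial. By (F3), for each curve $a$ there is
a unique vertex $f(a)$ of $\kC(S)$ such that $\Phi(\Lambda\cap\langle T_a\rangle)$
is dense in an open subgroup of $\cl{T_{f(a)}}$. By hypothesis $f$ is a simplicial
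map. By uniqueness, $f(\gamma a)=\Phi(\gamma)f(a)$ for $\gamma\in\Lambda$.

Theorem \ref{main} shows that $f$ is the restriction of the automorphism $\phi$ of
$\kC(S)$ induced by some $\Psi\in\Aut^I(\kG(S))$. For $\gamma\in\Lambda$, the
elements $\Phi(\gamma)$ and $\Psi(\gamma)=\phi\gamma\phi^{-1}$ agree on the dense
subset $\phi(C(S))$. They are equal, by (F1).

(ii) The restriction of $q\Phi$ to $U\cap\Gamma(S)$ is inertial. By (i) and
continuity, $q\Phi=\Psi q$ on $U$ for some $\Psi\in\Aut^I(\kG(S))$. Comparing
kernels gives $\Phi(U\cap K)=V\cap K$. The automorphism $\tilde\phi$ attached to
$\Psi$ in Proposition \ref{autlift} acts on $\hG(S)$ by an automorphism
$\tilde\Psi$ with $q\tilde\Psi=\Psi q$. Hence $\Phi$ agrees with $\tilde\Psi$
modulo $K$. \qed

\end{document}
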